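\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}

\title[Vector bundles over $\CP^2$]{A short proof of the Grove--Ziller theorems\\ on vector bundles over $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grove and Ziller determined the $\SO(3)$-bundles over $\CP^2$ to which the
action of $\SO(3)\subset\SU(3)$ lifts. They deduced that every non-spin vector
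bundle over $\CP^2$ has a complete metric of nonnegative sectional curvature.
We give a short proof of both results. The topological computations of the
original proof are replaced by one observation: the first Pontryagin number
is a second difference of squared rotation numbers at three fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\SU(2)$ act on $\CP^2$ through $\SO(3)\subset\SU(3)$. A principal
$L$-bundle $P\to\CP^2$ \emph{admits a lift} if this action is covered by a
$G$-action on $P$ commuting with $L$. A vector bundle admits a lift if its
$\SO(k)$ or $\U(k)$ frame bundle does. For example, every line bundle $\cO(n)$
admits a lift, because $G$ acts linearly on $\C^3$. We regard $c_1$, $c_2$ and
$p_1$ as integers, using the hyperplane class and its square.

We prove the three main theorems of Grove and Ziller \cite{GZ2}.

\begin{main}\label{A}
The total space of every real vector bundle over $\CP^2$ with $w_2\neq0$ has a
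complete metric of nonnegative sectional curvature.
\end{main}

\begin{main}\label{B}
The same holds for every complex vector bundle of rank $2$ over $\CP^2$ such
that $c_1$ is odd or $c_1^2-4c_2\equiv0\pmod 8$.
\end{main}

\begin{main}\label{C}
A principal $\SO(3)$-bundle over $\CP^2$ admits a lift if and only if
\textup{(a)} $w_2\ne0$, or \textup{(b)} $w_2=0$ and $p_1\equiv0\pmod8$, or
\textup{(c)} $p_1=4r^2$ for an integer $r>0$.
\end{main}

\subsection*{The known proof}
The only previous proof I know is the original one. It is outlined in
\cite{Zi}, and recent work such as \cite{Sh} quotes its conclusions. The hard
step is to decide which bundle a given equivariant construction produces.
Grove and Ziller first use a spectral sequence to relate $|p_1(P)|$ to the
order of $H^4(P;\Z)$ \cite[Proposition~3.6]{GZ2}. In the spin case they then
pass to $S^4$ by a branched covering and use the cohomology computation of
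\cite{GZ1}. In the non-spin case they compute $\pi_1(P)$, the integral
cohomology of three orbits in $P$, and the maps in a Mayer--Vietoris sequence,
and they recover the sign of $p_1$ from a congruence
\cite[Theorem~4.7, Lemma~4.10]{GZ2}.

\subsection*{What is new}
All of these computations are replaced by Lemma~\ref{diff}, which evaluates
one quadratic polynomial at three points. It treats spin and non-spin bundles
together, gives $p_1$ with its sign, and uses nothing about the topology of $P$
or about equivariant bundles over $S^4$. The lemma applies to an arbitrary lift.
So the ``only if'' part of Theorem~\ref{C} needs no classification of
equivariant bundles: it is enough to follow one half-turn along an arc. As a
by-product, the lemma determines a sign left open in \cite{GZ2}; see
Section~\ref{compl}.

\subsection*{What is borrowed}
Lemma~\ref{diff} is an instance of localization \cite{AB,BV}. We prove it
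directly, by a method familiar from circle actions on projective spaces (see
for example \cite{De}). Describing symmetric $\SU(2)$-bundles and their Chern
numbers by weights is familiar in gauge theory \cite{Bor,BS}. The construction
of bundles from isotropy representations is that of \cite{GZ1,HH}, the
reduction from rank $4$ to rank $3$ is that of \cite{GZ2}, and the metric is
that of \cite{GZ1}. We prove all of these steps here, so no theorem of
\cite{GZ1} or \cite{GZ2} is assumed.

\medskip
Besides the Leray--Hirsch theorem, the slice theorem and O'Neill's formula, we
use the following classical fact \cite{DW}.
\begin{itemize}
\item[$(*)$] \emph{An oriented bundle of rank $3$ over $\CP^2$ is determined by
$p_1$. One has $p_1\equiv0\pmod4$ if $w_2=0$, and $p_1\equiv1\pmod 4$ if
$w_2\ne0$.}
\end{itemize}
Indeed, over $\CP^1$ the bundle agrees with $\R^3$ or with $\R\oplus\cO(1)$,
according to $w_2$. It differs from that bundle by a twist
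$n\in\pi_3(\SO(3))=\Z$ on the $4$-cell, which adds $4n$ to $p_1$.

\section{The Pontryagin number is a second difference}

Let $T=\U(1)$ act on $\C^3$ with weights $-n,0,n$, where $n\geq1$, and let
$z_j\in\CP^2$ be the eigenline of weight $j$. Let $V\to\CP^2$ be a
$T$-equivariant real vector bundle. Its fibre at $z_j$ is the sum of a trivial
representation and of planes that $e^{i\varphi}$ rotates by angles
$m_1\varphi,m_2\varphi,\dots$. Put $N_j=m_1^2+m_2^2+\cdots$.

\begin{lemma}\label{diff}
$2n^2\,p_1(V)=N_{-n}-2N_0+N_n$.
\end{lemma}

\begin{proof}
For a $T$-space $X$ write $X_T=S^\infty\times_TX$. Then $(\CP^2)_T$ is a
$\CP^2$-bundle over $\CP^\infty$. Let $u\in H^2(\CP^\infty)$ be the first
Chern class of the weight one line bundle, and let $x=c_1(\cO(-1)_T)$. By the
Leray--Hirsch theorem, the first Pontryagin class of $V_T$ is
\[
\alpha x^2+\beta xu+\gamma u^2\qquad\text{for some }\alpha,\beta,\gamma\in\Z.
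\]
Restriction to a fibre gives $\alpha=p_1(V)$. The fixed point $z_j$ defines a
section of $(\CP^2)_T\to\CP^\infty$. On it $x$ restricts to $ju$, and the
Pontryagin class of $V_T$ restricts to $\sum_i(m_iu)^2=N_ju^2$. Hence
$N_j=\alpha j^2+\beta j+\gamma$ for $j=-n,0,n$. Take the second difference.
\end{proof}

\section{Proof of Theorem C}\label{secC}

Let $R_k(\theta)\in\SO(3)$ be the rotation by $\theta$ about $e_k$, and let
$\tR_k(\theta)$ be the one-parameter subgroup of $G$ covering it, which has
period $4\pi$. Put $h=R_3(\pi)$ and $z\cdot z=\sum z_k^2$ for $z\in\C^3$.

Every point of $\CP^2$ has a unit representative $z$ with $z\cdot z\ge0$. This
means that $\re z\perp\im z$ and $|\re z|\ge|\im z|$. So every orbit meets the
arc
\[
c(t)=[\cos t\;e_1+i\sin t\;e_2],\qquad 0\le t\le\pi/4,
\]
and it does so once, since $|z\cdot z|=\cos 2t$. The stabilizers of $c(t)$ in
$\SO(3)$ are
\[
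K_0=\{R_1(\theta)\}\rtimes\{1,h\}\ \ (t=0),\qquad
H=\{1,h\}\ \ (0<t<\tfrac\pi4),\qquad
K_1=\{R_3(\theta)\}\ \ (t=\tfrac\pi4).
\]

Let $V$ be an oriented rank $3$ bundle with a lift. Then $\tR_1(\theta)$
rotates the fibre at $c(0)$ by an angle $a\theta$ about some axis, and
$\tR_3(\theta)$ rotates the fibre at $c(\pi/4)$ by an angle $b\theta$. Here
$a,b\in\frac12\Z$ are defined up to sign. We claim that
\begin{equation}\label{key}
p_1(V)=b^2-a^2.
\end{equation}
Apply Lemma~\ref{diff} to $T=\{\tR_3(\theta)\}$, with $\varphi=\theta/2$ and
$n=2$. The fixed points are $z_0=[e_3]$ and $z_{\mp2}=[e_1\pm ie_2]$. An
element of $G$ taking $e_1$ to $e_3$ conjugates $\tR_1$ to $\tR_3$, so
$N_0=4a^2$. The element $\tR_1(\pi)$ inverts $T$ and exchanges
$z_{-2}=c(\pi/4)$ with $z_2$, so $N_{\pm2}=4b^2$. This proves \eqref{key}.

\subsection*{Necessity}
If $a=0$, the integer $p_1=b^2$ is a perfect square. By $(*)$ we are in case
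(a), (b) or (c), according as this square is odd, zero, or even and positive.

Suppose $a\ne0$. The element $\tR_3(\pi)$ fixes every $c(t)$ and conjugates
$\tR_1(\theta)$ to $\tR_1(-\theta)$. On the fibre at $c(0)$ it therefore
reverses the axis of $\tR_1$, so it acts there as a half-turn. Since it has
order $4$, its trace on the fibre at $c(t)$ lies in $\{3,1,-1\}$, and by
continuity this trace is constant. So it also acts as a half-turn at
$c(\pi/4)$, which says that $b$ is an odd integer. By \eqref{key}, $a$ is then
an integer. If $a$ is even, then $p_1\equiv1\pmod4$. If $a$ is odd, then
$p_1\equiv0\pmod8$. By $(*)$ these are cases (a) and (b).

\subsection*{Sufficiency}
In case (c) the bundle is $\R\oplus\cO(2r)$ by $(*)$, and so admits a lift. In
cases (a) and (b), for some $k\in\Z$ the number $p_1$ equals
\[
4k+1=(2k+1)^2-(2k)^2\qquad\text{or}\qquad 8k=(2k+1)^2-(2k-1)^2 .
\]
By $(*)$ and \eqref{key}, it suffices to realize each pair of integers $(a,b)$
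with $b$ odd.

Define homomorphisms $\phi_i\colon K_i\to\SO(3)$ by
\[
\phi_0(R_1(\theta))=R_1(a\theta),\qquad \phi_0(h)=h,\qquad
\phi_1(R_3(\theta))=R_3(b\theta).
\]
Both are the identity on $H$, because $b$ is odd. Cover $\CP^2$ by the
invariant open sets $U_0=\{t<\pi/4\}$ and $U_1=\{t>0\}$, and define
$\pi_i\colon U_i\to\SO(3)/K_i$ by $g\,c(t)\mapsto gK_i$. These equivariant maps
are smooth: $\pi_0[z]\in\RP^2$ is the line through $\re z$ when $z$ is scaled so
that $z\cdot z=1$, and $\pi_1[z]\in S^2$ is the direction of
$\re z\times\im z$. Let
\[
V_i=\pi_i^*\bigl(\SO(3)\times_{\phi_i}\R^3\bigr)\longrightarrow U_i .
\]
Over $U_0\cap U_1\cong\SO(3)/H\times(0,\pi/4)$, both $V_0$ and $V_1$ are the
equivariant bundle $(\SO(3)\times_H\R^3)\times(0,\pi/4)$. So they glue to an
oriented Euclidean bundle over $\CP^2$ with a lift, whose rotation numbers are
$a$ and $b$. (The group $\SO(3)$ itself acts on it.) \qed

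\section{Proof of Theorems A and B}\label{secAB}

\subsection*{The bundles admit lifts}
Let $P$ be a principal bundle with group $L=\SO(4)$ or $\U(2)$. \emph{If
$P/\{\pm1\}$ admits a lift, then so does $P$.} Indeed, $G$ is simply connected,
so the map $G\times P\to P/\{\pm1\}$, $(g,q)\mapsto g[q]$, lifts to a unique
map $(g,q)\mapsto gq\in P$ with $1q=q$. Uniqueness of lifts to a covering gives
$g(g'q)=(gg')q$ and $g(q\ell)=(gq)\ell$ for $\ell\in L$.

Let $V$ be a real bundle with $w_2\ne0$. It is orientable and has rank at least
$2$. In rank $2$ it is some $\cO(n)$, and in rank $3$ Theorem~\ref{C} applies.
In rank $4$ let $P$ be its frame bundle. Since
$\SO(4)/\{\pm1\}=\SO(3)\times\SO(3)$, the bundle $P/\{\pm1\}$ is the fibre
product of the frame bundles of $\Lambda^2_+V$ and $\Lambda^2_-V$. Over $\CP^1$
we have $V\cong\R\oplus W$, and hence $\Lambda^2_\pm V\cong W$. So
$w_2(\Lambda^2_\pm V)\ne0$, both factors admit lifts by Theorem~\ref{C}, and
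therefore $P$ admits a lift. In higher rank, $V$ is the sum of a rank $4$ bundle
and a trivial bundle.

Let $E$ be as in Theorem~\ref{B}, with unitary frame bundle $P$. Since
$(\det,\Ad)$ identifies $\U(2)/\{\pm1\}$ with $\U(1)\times\SO(3)$, the bundle
$P/\{\pm1\}$ is the fibre product of the frame bundles of $\det E=\cO(c_1)$ and
$\mathfrak{su}(E)$. Now $p_1(\mathfrak{su}(E))=c_1^2-4c_2$ is odd or divisible
by $8$. So again both factors admit lifts, and therefore $P$ does.

\subsection*{The metric}
It remains to prove the following special case of \cite[Theorem~E]{GZ1}.

\begin{lemma}\label{metric}
Let $L$ be a compact connected Lie group. A principal $L$-bundle $P\to\CP^2$
that admits a lift has an $L$-invariant metric with $\sec\ge0$.
\end{lemma}

Theorems~\ref{A} and~\ref{B} follow, because the quotient metric on
$(P\times\R^k)/L$ is complete and has $\sec\geq0$ by O'Neill's formula
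\cite{ON}. With $\kappa(X,Y)=\langle R(X,Y)Y,X\rangle$, that formula states
\[
\kappa(\mu_*X,\mu_*Y)=\kappa(X,Y)+\tfrac34\bigl|[X,Y]^{\rm vert}\bigr|^2
\]
for horizontal fields $X,Y$ of a Riemannian submersion $\mu$. In the proof
below, one identity gives both the curvature bound and the boundary condition
for the metric of \cite{GZ1}. It amounts to running a Cheeger deformation
backwards; compare \cite{HT}.

\begin{proof}[Proof of Lemma~\ref{metric}]
The group $\Gamma=G\times L$ acts on $P$ with orbit space $[0,\pi/4]$. Its
stabilizers project isomorphically onto those of $G$ on $\CP^2$. By the slice
theorem, $P$ is the union of two tubes $\Gamma\times_KD$ about the end orbits,
glued by an equivariant diffeomorphism of their boundaries. By the list of
stabilizers in Section~\ref{secC}, in each tube $K$ is one-dimensional and $D$
is a $2$-disc. The group $K$ acts orthogonally on $D$, and a unit vector $e$
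has finite stabilizer $F$.

Fix a bi-invariant metric $Q$ on $\Gamma$. Equivariant diffeomorphisms
$\Gamma/F\to\Gamma/F'$ come from right translations, so they preserve $Q$. It
therefore suffices to give each tube an invariant metric with $\sec\ge0$ that
is the product of $(\Gamma/F,Q)$ and an interval near the boundary.

Let $Z$ be a unit vector spanning the Lie algebra of $K$, let $v=Q(Z,\cdot)$ be
the dual left-invariant $1$-form, and put $Q'=Q+\frac13v^2$. This metric is
right $K$-invariant, since $\Ad(K)Z\subset\{\pm Z\}$. Define
$\mu\colon\Gamma\times\R\to\Gamma$ by $\mu(g,s)=g\exp(sZ)$. Then
$\mu^*Q=Q+2v\,ds+ds^2$, and so
\begin{equation}\label{square}
Q'+4\,ds^2=\mu^*Q+\tfrac13\omega^2,\qquad\text{where }\omega=v-3\,ds .
\end{equation}
Thus $\mu\colon(\Gamma\times\R,Q'+4ds^2)\to(\Gamma,Q)$ is a Riemannian
submersion with horizontal space $\ker\omega$, and
$|W^{\rm vert}|^2=\frac13\omega(W)^2$ for every vector $W$.

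For left-invariant fields $X,Y$, the fields $X+\frac13v(X)\partial_s$ and
$Y+\frac13v(Y)\partial_s$ are horizontal and have bracket $[X,Y]$. At $(1,0)$
they project to $X'=X+\frac13v(X)Z$ and $Y'=Y+\frac13v(Y)Z$. Also
$v([X,Y])=v([X',Y'])$, since $v([Z,\cdot\,])=0$. O'Neill's formula now gives
\[
\kappa_{Q'}(X,Y)=\kappa_Q(X',Y')-\tfrac14v([X,Y])^2
=\tfrac14\Bigl(\bigl|[X',Y']\bigr|_Q^2-v([X',Y'])^2\Bigr)\ge0 .
\]

The element $\exp(sZ)$ rotates $D$ by an angle $ms$, with $m\ne0$. Give $D$ a
metric $d\rho^2+f(\rho)^2d\vartheta^2$, where $f$ is smooth and concave,
$f(\rho)=\rho$ near $0$, and $f=2/|m|$ near the boundary. (Take the radius of
$D$ large enough.) Then $(\Gamma,Q')\times D$ has $\sec\ge0$, and so does its
quotient $\Gamma\times_KD$.

Near the boundary, write points of $D$ as $\exp(sZ)\rho e$. In the coordinates
$(g,s,\rho)$, the metric of $\Gamma\times D$ is $Q'+4ds^2+d\rho^2$ and the
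quotient map is $(g,s,\rho)\mapsto[\mu(g,s),\rho e]$. By \eqref{square}, the
quotient metric there is $Q+d\rho^2$, as required.
\end{proof}

\section{Two complements}\label{compl}

\subsection*{Spin bundles of rank at least five}
We also recover the result of \cite{GZ2} that these all admit lifts, and hence
nonnegative curvature. For rank $k\ge5$, the argument for $(*)$ holds with $2n$
in place of $4n$. So a bundle is determined by $p=p_1$, which is even in the
spin case. If $p\equiv2\pmod4$, the bundle is $W\oplus\cO(1)\oplus\R^{k-5}$,
where $W$ has rank $3$ and $p_1(W)=p-1$. If $p\equiv0\pmod4$, it is
$E\oplus\R^{k-4}$, where $E$ is the complex rank $2$ bundle with $c_1=0$ and
$c_2=-p/2$. All summands admit lifts, by Sections~\ref{secC} and~\ref{secAB}.
Like \cite{GZ2}, we say nothing about the curvature of those spin bundles of
rank $3$ or $4$ that admit no lift.

\subsection*{The action with a fixed point}
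Let $\SU(2)$ act instead on $\CP^2=\mathbb P(\C\oplus\C^2)$. For equivariant
$\SO(k)$-bundles, \cite[Theorem~5.3]{GZ2} gives
$p_1=\pm(\sum q_i^2-\sum m_i)$ in the notation used there, and the sign for
$k\ge5$ is left open. The maximal torus acts on $\C^3$ with weights $-1,0,1$,
and the Weyl group exchanges $z_1$ and $z_{-1}$. So Lemma~\ref{diff} gives
$p_1=N_1-N_0$. The $q_i$ are the rotation numbers at $z_1$, and $\sum m_i$ is
the sum of the squared rotation numbers at the fixed point $z_0$. Hence the
sign is $+$ in every rank.

\end{document}
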